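\documentclass{amsart}

\usepackage{amssymb,latexsym}
\usepackage{mathrsfs}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gfd}{\operatorname{gfd}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\hlie}{\mathfrak{h}}
\newcommand{\ulie}{\mathfrak{u}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
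\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Centralizers in reductive groups are independent of pretty good
  characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $G$ be a connected reductive group over an algebraically closed
  field of characteristic $p>0$. When $p$ is pretty good, we show that
  the reductive centralizers of subgroups of $G$ have the same
  classification as in characteristic zero, and that the centralizer
  of any subgroup has one of them as a Levi factor. So the component
  groups and reductive quotients of centralizers do not depend on the
  characteristic. The hypothesis on $p$ is sharp.

  One half of this persists for all $p$, good or bad: the centralizer
  of a completely reducible subgroup always lifts to characteristic
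  zero.
\end{abstract}

\maketitle

In this paper $G$ is a connected reductive group over an algebraically
closed field $k$ of characteristic $p>0$. Let $\OO=W(k)$, let $K$ be an
algebraic closure of its fraction field, let $\GG$ be the split
reductive $\OO$-group with special fiber $G$, and put $\hat G=\GG_K$.
Subgroups of $G$, centralizers included, are closed and reduced.
Reductive groups other than $G$ may be disconnected.

McNinch and Sommers \cite{MS} proved that, in a simple adjoint group,
the component group of a unipotent centralizer is the same in all good
characteristics. Our aim is a theorem of this kind for the centralizers
of \emph{all} subgroups. The subgroups themselves depend heavily on
$p$: Frobenius-twisted diagonal subgroups, large finite groups of Lie
type, and the maximal $G_2$ in $F_4$ for $p=7$ have no counterpart in
$\hat G$. Their centralizers turn out to have one.

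We need two definitions. A \emph{reductive centralizer} is a reductive
subgroup of the form $C_G(H)$. Next, the letter $R$ will denote the
integral closure of $\OO$ in a finite subextension of $K$. Following
\cite{BCT}, a smooth affine $R$-group $\MM$ is \emph{weakly reductive}
if $\MM^o$ is a reductive group scheme and $\MM/\MM^o$ is finite
\'etale of order prime to $p$. We write $M=\MM_k$ and $\hat M=\MM_K$.
These two fibers have the same root datum and the same component group.
Pretty good primes and $G$-completely reducible ($G$-cr) subgroups are
recalled in \S\ref{sec:groups}.

\begin{theorem}
  \label{theorem:main}
  Suppose that $p$ is pretty good for $G$.
  \begin{enumerate}
  \item The centralizer of any subgroup of $G$ has a Levi factor which
    is a reductive centralizer. Every reductive centralizer is $G$-cr.
  \item Up to conjugacy, each reductive centralizer in $G$ or in
    $\hat G$ is a fiber of a closed weakly reductive subgroup scheme
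    $\MM\subset\GG_R$, for some $R$. The rule $M\mapsto\hat M$ is a
    well-defined bijection from the conjugacy classes of reductive
    centralizers in $G$ to those in $\hat G$.
  \item This bijection preserves root data and component groups, and it
    commutes with taking centralizers. Moreover $M_1$ is conjugate into
    $M_2$ if and only if $\hat M_1$ is conjugate into $\hat M_2$.
  \end{enumerate}
\end{theorem}

\begin{cor}
  \label{cor:main}
  Suppose that $p$ is pretty good. For each subgroup $H\subset G$ there
  is a reductive subgroup $\hat H\subset\hat G$ such that $C_G(H)$ and
  $C_{\hat G}(\hat H)$ have isomorphic component groups, and their
  reductive quotients have the same root datum. Every reductive
  centralizer in $\hat G$ arises in this way.
\end{cor}

The corollary is immediate from the theorem, whose proof is completed
in \S\ref{sec:main-proof}. On the way we obtain a result that needs no
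hypothesis on $p$. Call $p$ \emph{special} if $p=2$ and $G$ has a factor
of type $B_r$, $C_r$ ($r\ge2$) or $F_4$, or if $p=3$ and $G$ has a
factor of type $G_2$.

\begin{theorem}
  \label{theorem:lift}
  Let $p$ be arbitrary, let $H\subset G$ be $G$-cr, and put
  $M=C_G(H)$. Then $M$ is the special fiber of a closed weakly
  reductive subgroup scheme $\MM\subset\GG$. In particular,
  $|\pi_0(M)|$ is prime to $p$. If the center of $G$ is smooth and $p$
  is not special, then $\hat M^o$ is the connected centralizer of a
  subgroup of $\hat G$.
\end{theorem}

\begin{rem}
  Independence of the characteristic was known for centralizers of
  unipotent and nilpotent elements \cite{MS,Premet}, and integral
  versions are in \cite{Hardesty,Cotner}. For unipotent elements, those
  results also say which class of $\hat G$ to take; we do not recover
  that refinement. Booher, Cotner and Tang \cite{BCT} proved that the
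  centralizer of a finite subgroup of order prime to $p$ is weakly
  reductive, and that so is its double centralizer when $p$ is pretty
  good. They also treat simple subgroup schemes for large $p$. In each
  of these cases one begins by lifting $H$, which is impossible in
  general.
\end{rem}

\begin{rem}
  The pairs $(M,C_G(M))$, with $M$ a reductive centralizer, are the
  \emph{reductive dual pairs} of $G$. Reductive subgroups of $\hat G$
  are conjugate to subgroups defined over $\overline\Q$, so one may
  replace $K$ by $\C$ in the classification. Thus results on complex
  dual pairs, such as those of \cite{Gaetz}, carry over to all pretty
  good characteristics. In \S\ref{sec:sharp} we show that the
  correspondence breaks down for every other prime.
\end{rem}

\begin{rem}
  Theorem \ref{theorem:lift} is proved without case-checking, apart from
  standard facts about the adjoint module. It rests on the exceptional
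  collections of Samokhin and van der Kallen \cite{SamvdK}. The proof of
  Theorem \ref{theorem:main} uses the classification of root systems
  once more, in Proposition \ref{prop:weights}.
\end{rem}

\section{Reductive groups}
\label{sec:groups}

Let $T\subset B$ be a maximal torus and a Borel subgroup of $G$, and let
$(X,\Phi,Y,\Phi^\vee)$ be the root datum. The prime $p$ is \emph{pretty
  good} if $X/\Z\Phi'$ and $Y/\Z\Phi'^\vee$ have no $p$-torsion for every
subset $\Phi'\subset\Phi$. Equivalently, $p$ is good, the center of $G$
is smooth, and $p$ does not divide the order of the fundamental group of
$(G,G)$ \cite[Lemma 2.12]{Herpel}. For semisimple $G$ this means that
$p$ is very good.

A subgroup $H$ is \emph{$G$-cr} if, whenever it lies in a parabolic
subgroup, it lies in a Levi factor of that parabolic subgroup. A
cocharacter $\gamma$ determines a parabolic subgroup $P_\gamma$ and a
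projection $c_\gamma(g)=\lim_{t\to0}\gamma(t)g\gamma(t)^{-1}$ onto a Levi
factor. A tuple $x\in H^n$ is \emph{generic} if, in some faithful
representation of $G$, it generates the associative algebra spanned by
$H$. The stabilizer of such a tuple under simultaneous conjugation is
$C_G(H)$.

\begin{prop}
  \label{prop:cr}
  Let $H$ be a subgroup of $G$.
  \begin{enumerate}
  \item If $H$ is $G$-cr, then $H$ is reductive, and $C_G(H)$ and all
    normal subgroups of $H$ are $G$-cr.
  \item $H$ is $G$-cr if and only if the orbit of a generic tuple is
    closed in $G^n$.
  \item If $P_\gamma$ is minimal among the parabolic subgroups containing
    $H$, then $c_\gamma(H)$ is $G$-cr.
  \end{enumerate}
\end{prop}

\begin{proof}
  See \cite[\S3]{BMR} and \cite[Theorem 5.8]{BMRT}.
\end{proof}

If $p$ is pretty good, scheme-theoretic centralizers in $G$ are smooth
\cite[Theorem 1.1]{Herpel}. There is then also a Springer isomorphism
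$\e$, that is, a $G$-equivariant isomorphism from the nilpotent variety
of $\glie=\Lie G$ to the unipotent variety of $G$; see
\cite[\S2]{MS} and the references there. The following fact is known
(cf.\ \cite{BCT}), and we include the short argument.

\begin{lem}
  \label{lem:prime-to-p}
  Suppose that $p$ is pretty good. Let $C$ be the centralizer of a
  subgroup $H$ of $G$, or of a reductive subgroup $H$ of $\hat G$. Then
  $|\pi_0(C)|$ is prime to $p$.
\end{lem}

\begin{proof}
  Over $k$, an element of order $p$ in $\pi_0(C)$ is represented by a
  unipotent element $\e(v)$. The curve $t\mapsto\e(tv)$ lies in $C$, so
  $\e(v)\in C^o$.

  Over $K$, such an element is represented by some $x$ whose order is a
  power of $p$. The group $L=C_{\hat G}(x)$ is connected, because $p$ is
  prime to the order of the fundamental group \cite[2.16]{Steinberg}.
  The character group of $Z(L)$ has no $p$-torsion, so $x\in Z(L)^o$.
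  Since $H\subset L$, we have $Z(L)^o\subset C^o$.
\end{proof}

\section{Good filtrations}

We write $L(\lambda)$, $\Delta(\lambda)$ and
$\nabla(\lambda)=H^0(G/B,\LL(\lambda))$ for the simple, Weyl and induced
modules. The roots of $B$ are negative. A module is \emph{good} if it has
a good filtration. For a module or bounded complex $V$, let $\gfd V$ be
the least $d\ge0$ such that $H^i(G,V\otimes\nabla(\lambda))=0$ for all
$i>d$ and all dominant $\lambda$.

We use the following facts from \cite[II.4, II.E, II.G]{Jantzen}. A
module $V$ of countable dimension has $\gfd V\le d$ if and only if it has
a coresolution of length $d$ by good modules. Finite dimensional modules
have finite $\gfd$. Tensor products of good modules are good, and $k[G]$
is good for the conjugation action. Each $\nabla(\lambda)$ has a finite
left resolution by tilting modules.

\begin{lem}
  \label{lem:adjoint}
  We always have $\gfd\glie\le1$. If the center of $G$ is smooth and $p$
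  is not special, then $\glie$ is good.
\end{lem}

\begin{proof}
  If $\Ext^i(\Delta(\lambda),L(\mu))\ne0$, there is a chain
  $\lambda=\lambda_0<\dots<\lambda_i\le\mu$ of dominant weights. This
  follows by induction on $i$, using $\nabla(\mu)/L(\mu)$. The dominant
  weights of $\glie$ are $0$ and, for each simple factor, the dominant
  short and long roots $\theta_s\le\theta$. No other dominant weight lies
  below these. So for $i\ge2$ the only group
  $\Ext^i(\Delta(\lambda),\glie)$ that could be non-zero is
  $H^2(G,\glie)$.

  A class in $H^2(G,\glie)$ defines a deformation of $G$ over the dual
  numbers. The deformation is a reductive group scheme, so it is trivial
  \cite[XXIV 1.21]{SGA3}. Thus the class is zero.

  Since $\Lie\operatorname{Aut}(G)=\Lie G_{\mathrm{ad}}$, the group
  $H^1(G,\glie)$ is the cokernel of $\glie\to\Lie G_{\mathrm{ad}}$. It
  vanishes when the center is smooth. Finally, let
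  $\theta_s\ne\theta$. If $p$ is not special, $L(\theta_s)$ is not a
  composition factor of $\nabla(\theta)$, and so
  $\Ext^1(\Delta(\theta_s),\glie)=0$.
\end{proof}

The next result was proved by van der Kallen \cite{vdK} under a
hypothesis on the characteristic, and by Srinivas and van der Kallen
\cite{SrivdK} for $GL_n$. We follow their method, with the exceptional
collections of \cite{SamvdK} in place of a resolution of the diagonal.
For $\lambda$ dominant, let $C(\lambda)=\bigoplus_{n\ge0}\nabla(n\lambda)$.
This algebra is generated in degree one, and the product maps
$\nabla(\lambda)\otimes\nabla(\mu)\to\nabla(\lambda+\mu)$ are surjective
\cite[II.14.20]{Jantzen}.

\begin{prop}
  \label{prop:finite}
  Let $A$ be a finitely generated commutative $G$-algebra which is good
  as a $G$-module. Let $N$ be a finitely generated $A$-module with a
  compatible $G$-action. Then $\gfd N<\infty$.
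\end{prop}

\begin{proof}
  A central isogeny does not change $\gfd$, so we may take $G$ to be the
  product of a torus and a simply connected group.

  \emph{Step 1.} Let $\FF$ be a bounded complex of equivariant coherent
  sheaves on $(G/B)^m$. We claim that
  $\gfd R\Gamma(\FF\otimes\LL(\lambda))$ is bounded as $\lambda$ ranges over
  $m$-tuples of dominant weights.

  The $\FF$ with this property form a triangulated subcategory. By Kempf
  vanishing, it contains $V\otimes\LL(\nu)$ when $V$ is a finite
  dimensional $G$-module and $\nu$ is dominant. The Koszul complex of the
  surjection $\nabla(\rho)\otimes\LL(0)\to\LL(\rho)$ on $G/B$ expresses
  $\LL(\nu)$ in terms of sheaves $V\otimes\LL(\nu+j\rho)$ with $j\ge1$.
  Iterating, we find that the subcategory contains $V\otimes\LL(\nu)$ for
  every $\nu$.

  By the main theorems of \cite{SamvdK}, there are bounded complexes
  $E_1,\dots,E_s$ of equivariant sheaves on $G/B$ which form a full
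  exceptional collection when the $G$-action is forgotten. Order them so
  that $\Ext^*(E_i,E_j)=0$ for $i>j$. Let
  $q\colon G/B\times(G/B)^{m-1}\to(G/B)^{m-1}$ be the projection. Put
  $\FF_s=\FF$, and let $\FF_{j-1}$ be the cone of the evaluation map
  \[
    E_j\boxtimes Rq_*R\mathcal{H}om(E_j,\FF_j)\longrightarrow\FF_j .
  \]
  On each fiber of $q$, the complex $\FF_0$ is orthogonal to every $E_j$.
  Hence $\FF_0=0$. Each $E_j$ comes from a complex of $B$-modules, so it
  is built from line bundles by shifts and extensions. By induction on
  $m$, the complex $\FF$ is built from the $V\otimes\LL(\nu)$, and the
  claim follows.

  \emph{Step 2.} Let $A=C(\lambda_1)\otimes\dots\otimes C(\lambda_m)$, and
  suppose that $N$ is $\Z^m$-graded. Then $N$ defines an equivariant
  coherent sheaf on a product of partial flag varieties. Let $\FF$ be its
  pullback to $(G/B)^m$. By Serre's theorem there is an integer $c$ such
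  that
  \[
    N_{(n_1,\dots,n_m)}\simeq
    R\Gamma\bigl(\FF\otimes\LL(n_1\lambda_1,\dots,n_m\lambda_m)\bigr)
    \qquad\text{when all } n_j\ge c .
  \]
  Step 1 bounds the $\gfd$ of these pieces. The other pieces lie in
  finitely many slices $n_j=\text{const}$. Each slice is a finitely
  generated graded module over a product of $m-1$ factors, so induction
  on $m$ applies.

  \emph{Step 3.} In general, give $A$ the Grosshans filtration. Since $A$
  is good, $\gr A=\bigoplus_\lambda\nabla(\lambda)\otimes A^U_\lambda$,
  where $A^U$ is the finitely generated algebra of highest weight vectors
  \cite{Grosshans,vdK}. Generators of $A^U$, of weights
  $\lambda_1,\dots,\lambda_m$, give a surjection from
  $C=\bigotimes_j C(\lambda_j)$ onto $\gr A$.

  Let $N_0$ be a finite dimensional $G$-submodule generating $N$, and
  filter $N$ as a quotient of $A\otimes N_0$. Then $\gr N$ is a finitely
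  generated $C$-module. Filter it again in the same way, using the
  degree-lexicographic order on the multidegrees of $C$. The associated
  graded module is of the kind treated in Step 2, and its $\gfd$ bounds
  that of $N$.
\end{proof}

\section{Tensor squares}

Mazorchuk and Ovsienko \cite{MO} used minimal tilting complexes to
produce a non-zero extension, in degree $2\gfd V$, between $V$ and its
contravariant dual. We need a variant in which the two factors are
equal.

\begin{prop}
  \label{prop:square}
  For a finite dimensional $G$-module $V$, we have
  $\gfd(V\otimes V)\ge2\gfd V$.
\end{prop}

\begin{proof}
  In this proof all modules other than $V$ are tilting, and $A,B,D,E$ are
  indecomposable. A map to an indecomposable module is called
  \emph{radical} if it is not a split surjection.

  Let $N(Z;A,B)\subset\Hom(Z,A\otimes B)$ be the span of the maps which
  factor through some $r\otimes1$ or $1\otimes r'$, where $r\colon A'\to A$
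  and $r'\colon B'\to B$ are radical. Write $A\sim B$ if this subspace is
  proper for some $Z$. The relation is symmetric.

  Represent $V\neq0$ by a bounded complex $C^\bullet$ of tilting modules
  with no contractible summand \cite{Gruber}. Let $d$ be its top degree,
  so that $\gfd V\le d$. Let $E$ be a summand of $C^d$. The map
  $C^{d-1}\to E$ is radical. Tilting modules have no higher extensions
  between them, so $\Ext^{2d}(Z,V\otimes V)$ surjects onto
  $\Hom(Z,E\otimes E)/N(Z;E,E)$. It therefore suffices to prove that
  $E\sim E$.

  Write $A\rightsquigarrow D$ if there is a split surjection
  $\pi\colon A\otimes Z\to D$, for some $Z$, such that $\pi(r\otimes1)$ is
  radical whenever $r\colon A'\to A$ is radical. We make three
  observations.

  (a) \emph{There is $D$ with $E\rightsquigarrow D$ and
    $E^*\rightsquigarrow D$.} The identification
  $\Hom(k,E\otimes E^*)=\End(E)$ carries $N(k;E,E^*)$ into the maximal
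  ideal. So, with $F=E\otimes E^*$, the right ideal $N(F;E,E^*)$ of
  $\End(F)$ is proper. It lies in a maximal right ideal, which has the
  form $\{f\mid\pi f\text{ is radical}\}$ for a split surjection
  $\pi\colon F\to D$. Let $g\in N(Z;E,E^*)$. If $\pi g$ had a section $s$,
  then $gs\pi$ would lie in $N(F;E,E^*)$ although $\pi gs\pi=\pi$. Hence
  $\pi g$ is radical, and this proves (a).

  (b) \emph{If $A\rightsquigarrow D$, then $A\sim D^*$.} On
  $\Hom(Z^*,A\otimes D^*)=\Hom(D,A\otimes Z)$, consider the functional
  which sends $f$ to the class of $\pi f$ in the residue field of
  $\End(D)$. It is non-zero. It kills the maps which factor through some
  $r\otimes1$, by the definition of $\rightsquigarrow$. A map which
  factors through $1\otimes r'$ corresponds to one which begins with
  $r'^*\colon D\to B'^*$. As $r'^*$ is not a split injection, these maps
  are killed too.

  (c) \emph{If $A\rightsquigarrow D$ and $D\sim B$, then $A\sim B$.} Let
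  $\ell$ be a non-zero functional on $\Hom(Z_1,D\otimes B)$ which vanishes
  on $N(Z_1;D,B)$. Then $f\mapsto\ell((\pi\otimes1)f)$ is a non-zero
  functional on
  $\Hom(Z_1,A\otimes Z\otimes B)=\Hom(Z_1\otimes Z^*,A\otimes B)$. It
  vanishes on $N(Z_1\otimes Z^*;A,B)$.

  Take $D$ as in (a). By (b), $E^*\sim D^*$. Twisting by a Chevalley
  involution of $G$ preserves tensor products, and it sends each
  indecomposable tilting module to its dual. So $E\sim D$. Now (c) gives
  $E\sim E$.
\end{proof}

\section{Stabilizers of closed orbits}

Restriction is known to preserve good filtrations for Levi subgroups
(Donkin, Mathieu), for centralizers of involutions \cite{vdK-Donkin},
for centralizers of solvable groups of order prime to $p$
\cite[VIII.5]{FS}, and for reductive parts of nilpotent centralizers
\cite{AH}. We need the corresponding statement for the centralizer of
any $G$-cr subgroup.

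\begin{prop}
  \label{prop:vanishing}
  Let $\Omega$ be an affine $G$-variety with $k[\Omega]$ good, and let $M$
  be the reduced stabilizer of a point whose orbit is closed. Then
  $|\pi_0(M)|$ is prime to $p$, and every good $G$-module $V$ is good for
  $M^o$. In particular, $H^i(M,V)=0$ for $i>0$.
\end{prop}

\begin{proof}
  For any subgroup $M_1$ between $M^o$ and $M$, the orbit map
  $G/M_1\to\Omega$ is finite. So $G/M_1$ is affine, $M_1$ is reductive,
  and $\ind_{M_1}^G$ is exact.

  Suppose that $M_1/M^o$ has order $p$. Then
  $H^i(G,k[G/M_1])=H^i(M_1,k)=H^i(\Z/p,k)$ is non-zero for all $i$. This
  contradicts Proposition \ref{prop:finite}. So $|\pi_0(M)|$ is prime to
  $p$, and we may replace $M$ by $M^o$.

  Let $S\subset B_M$ be a maximal torus and a Borel subgroup of $M$. We may
  suppose that $S\subset T$. Choose an inner product on $Y\otimes\Q$
  invariant under the Weyl group of $G$. Its restriction to the
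  cocharacters of $S$ is invariant under the Weyl group of $M$. So a
  dominant weight $\mu$ of $M$ corresponds to a rational cocharacter $\nu$
  of $S$ which is dominant for $M$. The roots of $G$ on which $\nu\le0$
  define a parabolic subgroup $P\supset B_M$. A positive multiple of
  $(\nu,-)$ is a character of $P$ defining a globally generated line
  bundle on $G/P$. Its restriction to $B_M$ is the same multiple of $\mu$.

  Restricting sections from $G/P$ to $M/B_M$, we obtain
  \begin{itemize}
  \item weights $\mu_1,\dots,\mu_m$ which span the dominant cone of $M$,
  \item dominant weights $\lambda_1,\dots,\lambda_m$ of $G$, and
  \item $M$-equivariant maps of graded algebras
    $C(\lambda_j)\to\bigoplus_n\nabla_M(n\mu_j)$, such that
    $\nabla(\lambda_j)$ generates the line bundle $\LL(\mu_j)$ on $M/B_M$.
  \end{itemize}
  Put $C=\bigotimes_jC(\lambda_j)$. Every dominant weight of $M$ has the
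  form $\mu_0+\sum n_j\mu_j$, with $n_j\ge0$ and $\mu_0$ in a fixed finite
  set. For each $\mu_0$, let
  \[
    D=\bigoplus_{n_1,\dots,n_m\ge0}
    \nabla_M\Bigl(\mu_0+\sum n_j\mu_j\Bigr).
  \]
  The total space of $\bigoplus_j\LL(-\mu_j)$ is proper over
  $\prod_j\nabla(\lambda_j)^*$, and $D$ is the space of sections of a line
  bundle on it. So $D$ is a finitely generated $C$-module. It follows that
  $\ind_M^GD$ is finitely generated over $k[G/M]\otimes C$, and hence over
  the good algebra $k[\Omega]\otimes C$. By Proposition \ref{prop:finite},
  it has finite $\gfd$.

  We have $H^i(M,D\otimes E)=H^i(G,\ind_M^GD\otimes E)$ for any $G$-module
  $E$. So there is a single bound $d$ such that every tilting $G$-module
  $E$ has $\gfd\le d$ as an $M$-module. The tensor powers of $E$ are
  tilting. Proposition \ref{prop:square}, applied to $M$, therefore forces
  $E$ to be good for $M$. Resolving $\nabla(\lambda)$ by tilting modules,
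  we see that it too is good for $M$.
\end{proof}

\section{Weakly reductive group schemes}

We collect three standard tools.

\begin{lem}
  \label{lem:model}
  Let $M$ be a reductive group over $k$ or over $K$, with $|\pi_0(M)|$
  prime to $p$. Then $M$ is a fiber of a weakly reductive $\OO$-group
  $\MM$.
\end{lem}

\begin{proof}
  Let $n=|\pi_0(M)|$. The stabilizer of a pinning of $M^o$ is an extension
  of $\pi_0(M)$ by the group $Z$ of points of the center of $M^o$. The
  quotient of $Z$ by its $n$-power torsion is uniquely $n$-divisible. So
  the extension class comes from a finite $\pi_0(M)$-stable subgroup
  $F_0\subset Z$ of order prime to $p$. This gives a finite subgroup $F$ of
  order prime to $p$, preserving the pinning, with $F\cap M^o=F_0$ and
  $M=(M^o\rtimes F)/F_0$.

  Let $\MM^o$ be the pinned $\OO$-group with the root datum of $M^o$. Then
  $F$ acts on $\MM^o$. Since $\OO$ contains the roots of unity of order
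  prime to $p$, the group $F_0$ embeds in the center of $\MM^o(\OO)$. Take
  $\MM=(\MM^o\rtimes F)/F_0$.
\end{proof}

\begin{lem}
  \label{lem:deform}
  Let $\MM$ be weakly reductive over $R$, let $\HH$ be a smooth affine
  $R$-group, and let $\rho\colon M\to H$ be a homomorphism of their special
  fibers. Put $\hlie=\Lie H$.
  \begin{enumerate}
  \item If $H^2(M,\hlie)=0$, then $\rho$ lifts to a homomorphism
    $\MM\to\HH$.
  \item If $H^1(M,\hlie)=0$, then any two lifts are conjugate under
    $\HH(R)$, the centralizer of a lift is smooth over $R$, and the
    $H$-orbit of $\rho$ is open in $\Hom(M,H)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The functor $\Hom(\MM,\HH)$ is a scheme locally of finite type over $R$
  \cite[\S2.1]{BCT}. As $R$ is complete, it suffices to work over its
  Artin quotients, and more generally over Artin local $R$-algebras.
  There the obstruction to lifting a homomorphism lies in
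  $H^2(M,\hlie)$, and the obstruction to lifting a conjugating element
  lies in $H^1(M,\hlie)$ \cite[III 2.1]{SGA3}.
\end{proof}

The third tool is a familiar consequence of Bruhat--Tits theory; cf.\
\cite[Lemma 2.4]{Larsen}.

\begin{lem}
  \label{lem:building}
  Let $\MM$ be a smooth affine $R$-group, and let
  $\rho\colon\hat M\to\hat G$ be a homomorphism. After enlarging $R$, some
  conjugate of $\rho$ extends to a homomorphism $\MM\to\GG_R$.
\end{lem}

\begin{proof}
  We may suppose that $\rho$ is defined over $R[1/p]$. The bounded group
  $\rho(\MM(R))$ fixes a rational point of the extended building. Over a
  suitable ramified extension $R'$, that point is conjugate to the point
  with stabilizer $\GG(R')$. So we may suppose that
  $\rho(\MM(R))\subset\GG(R')$.

  For $f\in R'[\GG]$, the function $\rho^*f\in R'[\MM][1/p]$ then takes
  integral values on $\MM(R)$. Since $\MM(R)$ surjects onto $M(k)$ and $M$
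  is reduced, $\rho^*f\in R'[\MM]$.
\end{proof}

\section{Lifting centralizers in any characteristic}

\begin{proof}[Proof of Theorem \ref{theorem:lift}]
  Let $x\in H^n$ be a generic tuple. Its orbit is closed, so Proposition
  \ref{prop:vanishing} applies to $M$ with $\Omega=G^n$. Thus $|\pi_0(M)|$
  is prime to $p$. By Lemma \ref{lem:adjoint}, there is an exact sequence
  $0\to\glie\to V^0\to V^1\to0$ with $V^0$ and $V^1$ good. Hence
  $H^2(M,\glie)=0$. Let $\MM=(\MM^o\rtimes F)/F_0$ be as in Lemma
  \ref{lem:model}. By Lemma \ref{lem:deform}, the inclusion of $M$ lifts to
  $\rho\colon\MM\to\GG$.

  We check that $\rho$ is a closed immersion. Let $N$ be the kernel of
  $\rho_K$. On a maximal torus of $\MM^o$, the kernel of $\rho$ is of
  multiplicative type with trivial special fiber, so it is trivial. The
  normal subgroup $N\cap\hat M^o$ thus meets a maximal torus trivially,
  and is itself trivial. So $N$ has order prime to $p$ and centralizes
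  $\hat M^o$.

  An element of $N$ therefore has the form $zf$, where $z$ is central in
  $\hat M^o$ and $f\in F$ centralizes $\hat M^o$. Then $z$ has finite order
  prime to $p$, so $zf\in\MM(\OO)$. Reduction is injective on elements of
  order prime to $p$, and $\rho_k$ is injective. Hence $N=1$, and $\rho$ is
  a monomorphism. It is a closed immersion on $\MM^o$ by
  \cite[Theorem 5.3.5]{Conrad}, and therefore on the disjoint union of the
  cosets of $\MM^o$.

  Under the additional hypotheses $\glie$ is good, so $H^1(M,\glie)=0$ and
  $C_\GG(\MM)$ is smooth. Lift $x$ to a tuple $y$ of $\OO$-points of
  $C_\GG(\MM)$. The centralizer of $y$ contains $\MM$, and its special
  fiber has dimension $\dim M$. By semicontinuity of fiber dimension,
  $C_{\hat G}^o(y)=\hat M^o$.
\end{proof}

\section{Full homomorphisms}

Let $M$ be a reductive $k$-group with $|\pi_0(M)|$ prime to $p$, and let
$S$ be a maximal torus of $M$. Call a homomorphism $\rho\colon M\to G$
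\emph{full} if
\begin{enumerate}
\item[(i)] $\rho$ maps $S$ isomorphically onto the connected center of
  $C_G(\rho(S))$, and
\item[(ii)] every root of $M$ is a weight of $S$ on $\glie$.
\end{enumerate}

If $S$ is a maximal torus of $C_G(H)$, then $H\subset C_G(S)$. So the
connected center of $C_G(S)$ lies in $C_G(H)$, and it equals $S$. In
pretty good characteristic, the inclusion of a reductive centralizer is
therefore full.

The same argument applies in $\hat G$. Conditions (i) and (ii) depend only
on the weights of $S$. So if $\MM$ is weakly reductive and the generic
fiber of $\MM\to\GG_R$ is the inclusion of a centralizer, then the special
fiber is full.

\begin{prop}
  \label{prop:weights}
  Suppose that $p$ is good and that $\rho\colon M\to G$ is full. Let $V$ be
  a finite dimensional $M$-module, all of whose $S$-weights are weights of
  $\glie$. Then $H^j(M,V)=0$ for $j\ge2$.
\end{prop}

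\begin{proof}
  We may suppose that $M$ is connected and that $V=L(\lambda)$, where
  $\lambda$ lies in the set $\Sigma$ of non-zero weights of $S$ on $\glie$.
  Say that a dominant weight $\mu$ is \emph{plain} if all composition
  factors of $\nabla(\mu)/L(\mu)$ are trivial. For plain $\mu$ we have
  $H^j(M,L(\mu))=0$ for $j\ge2$. There is no cohomology at all if $\mu$ is
  not linked to $0$, or if $\mu\ne0$ and $\nabla(\mu)$ is simple. The facts
  about small induced modules used below may be found in
  \cite{Luebeck,McNinch-dim,PS}.

  \emph{Reductions.} There is no cohomology unless $\lambda$ lies in the
  root lattice $\Z\Phi_M$. So we may replace $G$ by the connected
  centralizer of the scheme-theoretic center of $M$. This is a subsystem
  subgroup, and $p$ is good for it. Now $\Z\Sigma=\Z\Phi_M$, and we may pass
  to the adjoint groups of $G$ and $M$.

  The torus $S$ and the set $\Sigma$ decompose orthogonally according to
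  the simple factors of $G$. Since $\Phi_M$ spans $\Z\Sigma$, so does $M$.
  We may therefore suppose that $G$ is simple. The Weyl group $W_M$ acts on
  $S$ through $N_G(S)$.

  \emph{Classical $G$.} In type $A$ we have $\Sigma=\{\e_a-\e_b\}$, where
  $\e_0,\dots,\e_r$ are the distinct weights of the natural module. The
  reflections in $W_M$ are transpositions of the $\e_a$. As $\Phi_M$ spans,
  $W_M$ is the full symmetric group and $\Phi_M=\Sigma$. So $\lambda$ is
  the highest root, which is plain.

  In types $B$, $C$, $D$ the prime $p$ is odd. The non-zero weights of the
  natural module are $\pm\e_1,\dots,\pm\e_r$, with the $\e_a$ linearly
  independent, and $\Sigma\subset\{\pm\e_a,\pm2\e_a,\pm\e_a\pm\e_b\}$. The
  group $W_M$ acts by signed permutations. As $\Phi_M$ spans, it is a sum
  of systems of types $B$, $C$, $D$, in standard position on disjoint sets
  of coordinates. So $M$ is isogenous to a product of orthogonal and
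  symplectic groups. The weight $\lambda$ is a highest weight in a natural
  module, in a tensor product of the natural modules of two factors, or in
  the exterior or symmetric square of a natural module. For odd $p$, all of
  these weights are plain.

  \emph{Exceptional $G$.} Here $p\ge5$, and $p\ge7$ in type $E_8$. The
  groups $F_4$ and $G_2$ embed in $E_7$ in such a way that their maximal
  tori are the centers of Levi subgroups, of types $3A_1$ and $A_5$, and
  their roots are the non-zero weights of these tori on $\Lie E_7$. So we
  may suppose that $G$ has type $E_n$. Normalize the inner product so that
  the roots of $G$ have $|\alpha|^2=2$.

  Write $M=\prod M_i$ with $M_i$ simple, and correspondingly $S=\prod S_i$
  and $\lambda=\sum\lambda_i$. Since $\lambda$ is the orthogonal projection
  of a root, $\sum|\lambda_i|^2\le2$. By the K\"unneth formula, it is enough
  to prove:
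  \begin{itemize}
  \item[$(*)$] if $\lambda_i\ne0$ and $H^*(M_i,L(\lambda_i))\ne0$, then
    $\lambda_i$ is plain and $|\lambda_i|^2>1$.
  \end{itemize}

  The center of the Levi subgroup $L_i=C_G(S_i)$ lies in $S$. It is killed
  by the roots of the other factors of $M$, so it equals $S_i$. Let $r$ be
  the rank of $M_i$. Let $\delta$ and $f$ be the determinants of the Cartan
  matrices of $L_i$ and $G$; thus $f=3,2,1$ for $n=6,7,8$. The cocharacter
  lattice of $S_i$ is the annihilator in $Y$ of the roots of $L_i$, so its
  determinant is $\delta/f$.

  This lattice is also the coweight lattice of $M_i$. Let $2m$ be the
  square length of a short coroot of $M_i$; here $m$ is an integer. Then
  \begin{equation}
    \label{eq:det}
    \delta/f=c\,m^r,
  \end{equation}
  where $c$ is given by the type of $M_i$:
  \[
    \begin{array}{c|ccccccc}
      M_i & A_r & B_r & C_r & D_r & E_r & F_4 & G_2\\ \hline
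      c & 1/(r+1) & 1 & 2^{r-2} & 1/4 & 1/(9-r) & 4 & 3
    \end{array}
  \]
  The semisimple rank of $L_i$ is $n-r$, and $\delta\le2^{n-r}$. From the
  diagram of $E_8$ one reads off that $\delta\le24$ in semisimple rank $5$,
  and that $\delta\le36$ and $\delta\ne27$ in semisimple rank $6$.

  Put $\mu=\lambda_i$ and $\|\mu\|^2=m|\mu|^2$. In this normalization the
  long roots of $M_i$ have square length $2$, and $\|\mu\|^2\le2m$. Recall
  that $\mu$ lies in the root lattice of $M_i$.

  \emph{The case $r=1$.} Let $\alpha$ be the positive root of $M_i$. Then
  $\mu=j\alpha$, where $j$ is at most a coefficient of the highest root of
  $G$. So $j\le p-1$. Such a weight is linked to $0$ only if $j=p-1$, and it
  is then plain. In that event $(G,p)$ is $(E_7,5)$ or $(E_8,7)$, and $L_i$
  is obtained by removing the branch node. So $|\alpha|^{-2}=\delta/f$ is
  $12$ or $30$, and $|\mu|^2$ is $16/12$ or $36/30$.

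  \emph{The case $r=2$.} We have $\delta/f\le36$, and $\delta/f\le12$ if
  $p=5$. In types $A_2$ and $B_2$, let $h$ be the Coxeter number and
  $\theta_s$ the dominant short root. Every non-zero dominant weight linked
  to $0$ lies above $(p-h+1)\theta_s$, and so is at least as long.

  In type $A_2$, that weight has square length $2(p-2)^2$. By
  \eqref{eq:det}, $2m\le12$ if $p=5$, and $2m\le20$ if $p\ge7$. So $\mu$ is
  not linked to $0$.

  In type $B_2$ the square length is $(p-3)^2$. If $p\ge7$ then $2m\le12$,
  and again $\mu$ is not linked to $0$. If $p=5$ then $m\le3$, so $\mu$ is
  one of $\e_1$, $\e_1+\e_2$, $2\e_1$, $2\e_1+\e_2$. The first two have
  simple induced modules, and the last is $p$-singular. The weight $2\e_1$
  is plain, with $|\mu|^2=4/m>1$.

  In type $G_2$, equation \eqref{eq:det} and $\delta\ne27$ give $m\le2$. So
  $\mu$ is a root or $2\theta_s$. The module $\nabla(\mu)$ is simple unless
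  $\mu=2\theta_s$ and $p=7$. In that case $\mu$ is plain, with
  $|\mu|^2=8/(3m)>1$.

  \emph{The case $r\ge3$, $m=1$.} Either $\mu$ is a root, or $M_i$ has type
  $C_r$ and $\mu=\e_1+\dots+\e_4$. In type $C_r$, equation \eqref{eq:det}
  gives $r\le5$, and $r=5$ forces $G=E_8$. So $p>r$ in this type, and
  $\nabla(\mu)$ is simple. In types $B_r$ and $F_4$, the module
  $\nabla(\theta_s)$ is simple. In every type the dominant long root is
  plain, and it has $|\mu|^2=2$.

  \emph{The case $r\ge3$, $m\ge2$.} The bounds on $\delta$ leave only type
  $A_3$ with $m\le4$, and types $B_3$, $C_3$, $A_4$, $B_4$, $D_4$, $A_5$,
  $D_5$ with $m=2$.

  For $A_3$ with $m=3$, and for $A_4$, the number $\delta=fcm^r$ would not be
  an integer. For $A_5$ we would need $G=E_6$ and $\delta=16$, although $L_i$
  has semisimple rank $1$. For $A_3$ with $m=4$, for $C_3$ and for $D_5$, we
  have $\delta/f=16$, $16$ and $8$, which forces $G=E_8$. The lattice $Y$ is
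  then even. But the coweight lattice of $M_i$ contains a vector of square
  length $3$, $3$ and $5/2$ respectively.

  There remain $D_3=A_3$, $B_3$, $D_4$ and $B_4$, with $m=2$ and
  $\|\mu\|^2\le4$. Up to triality, either $\nabla(\mu)$ is a simple exterior
  power of the natural module, or $\mu=2\e_1$. The weight $2\e_1$ is plain,
  with $|\mu|^2=2$. This proves $(*)$.
\end{proof}

\emph{From now until the end of \S\ref{sec:main-proof}, $p$ is pretty good
  for $G$.} In particular $\glie$ is good, by Lemma \ref{lem:adjoint}.

\begin{prop}
  \label{prop:rigid}
  If $\rho\colon M\to G$ is full, then $H^j(M,\glie)=0$ for all $j>0$, and
  $\rho(M)$ is $G$-cr.
\end{prop}

\begin{proof}
  By Proposition \ref{prop:weights}, only $j=1$ is in question. Suppose
  first that $M$ is connected and that $\rho(M)$ is $G$-cr. Let
  $P=C_G(\rho(M))$, and lift it to $\PP\subset\GG$ by Theorem
  \ref{theorem:lift}. Proposition \ref{prop:vanishing} gives
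  $H^1(P,\glie)=0$, so $\QQ=C_\GG(\PP)$ is smooth. Its special fiber $Q$
  contains $\rho(M)$, and $H^2(M,\Lie Q)=0$ by Proposition
  \ref{prop:weights}. So $\rho$ lifts to a homomorphism $\MM\to\QQ$.

  The image of $\hat M$ commutes with $\hat P$. As $P$ is smooth as a
  scheme-theoretic centralizer, we get
  \[
    \dim\hat\glie^{\hat M}\ge\dim P=\dim H^0(M,\glie).
  \]
  The left side is the coefficient of the trivial Weyl character in the
  character of $\glie$. That coefficient equals
  \[
    \sum_j(-1)^j\dim H^j(M,\glie)=\dim H^0(M,\glie)-\dim H^1(M,\glie).
  \]
  Hence $H^1(M,\glie)=0$.

  In general, choose $P_\gamma$ minimal among the parabolic subgroups
  containing $\rho(M)$, with $\gamma$ centralizing $\rho(S)$. Then
  $\rho'=c_\gamma\circ\rho$ is full. By Proposition \ref{prop:cr}, both
  $\rho'(M)$ and $\rho'(M^o)$ are $G$-cr. So $H^1(M,\glie)=0$ for the action
  through $\rho'$, and the orbit of $\rho'$ in $\Hom(M,G)$ is open. Since
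  $\rho'$ is a limit of conjugates of $\rho$, the two homomorphisms are
  conjugate.
\end{proof}

\section{Levi factors of centralizers}

We now apply the cohomological criterion for the existence of a Levi factor
(cf.\ \cite{McNinch-Levi}) to an arbitrary centralizer.

\begin{prop}
  \label{prop:levi}
  Let $H$ be any subgroup of $G$. Then $C=C_G(H)$ has a Levi factor $M$ which
  is $G$-cr and satisfies $M=C_G(C_G(M))$.
\end{prop}

\begin{proof}
  Let $N$ be the unipotent radical of $C$, and put $\bar C=C/N$. By the
  theorem of Borel and Tits \cite{BT}, there is a parabolic subgroup
  $P_\gamma$ which contains $N_G(N)$ and has $N$ in its unipotent radical. In
  particular, $P_\gamma$ contains $C$ and $H$. We may suppose that $\gamma$
  centralizes a maximal torus $S$ of $C$.

  For $i\ge1$, let $U_i$ be the product of the root subgroups of
  $\gamma$-weight at least $i$, and put $\ulie_i=\Lie U_i$. Both are described
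  by the condition that the orbit map of $\gamma$ extends to $t=0$ and is
  trivial modulo $t^i$. So $\e$ restricts to an isomorphism
  $\ulie_i\to U_i$. The composite $\ulie_i\to U_i/U_{i+1}$ is surjective and
  $\gamma$-equivariant. It therefore factors through a linear isomorphism
  $\ulie_i/\ulie_{i+1}\to U_i/U_{i+1}$.

  It follows that $N_i=C\cap U_i=\e(\ulie_i^H)$ is connected, so that
  $N_1=N$. It also follows that $N_i/N_{i+1}$ is $C$-equivariantly isomorphic
  to the image $V_i$ of $\ulie_i^H$ in $\ulie_i/\ulie_{i+1}$. Thus $V_i$ is a
  $\bar C$-module whose weights are weights of $\glie$.

  By Lemma \ref{lem:prime-to-p}, $|\pi_0(\bar C)|$ is prime to $p$. The
  homomorphism $\bar C\to G$ induced by $c_\gamma$ is full, since the roots of
  $\bar C$ are weights of $S$ on $\Lie C$. Proposition \ref{prop:weights} gives
  $H^2(\bar C,V_i)=0$. So a section $\bar C\to C/N_i$ always lifts to a section
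  $\bar C\to C/N_{i+1}$, and we obtain a Levi factor $M$ of $C$.

  The inclusion of $M$ is full, so $M$ is $G$-cr by Proposition
  \ref{prop:rigid}. By Proposition \ref{prop:cr}, the group
  $M''=C_G(C_G(M))$ is reductive. It lies between $M$ and $C$, because
  $H\subset C_G(M)$. The normal unipotent subgroup $M''\cap N$ meets $M''^o$
  trivially, and $|\pi_0(M'')|$ is prime to $p$. So $M''\cap N=1$, and
  $M''=M$.
\end{proof}

\section{Reduction modulo $p$}

\begin{prop}
  \label{prop:reduction}
  Let $\MM$ be weakly reductive over $R$, and let $\rho\colon\MM\to\GG_R$ be a
  homomorphism whose special fiber is full.
  \begin{enumerate}
  \item If $\rho'\colon\MM\to\GG_R$ is a homomorphism with $\rho'_K$ conjugate
    to $\rho_K$, then $\rho'$ is conjugate to $\rho$ under $\GG(R)$.
  \item After enlarging $R$, the centralizer $\CC$ of $\rho$ in $\GG_R$ is
    weakly reductive.
  \end{enumerate}
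\end{prop}

\begin{proof}
  (1) The special fiber $\rho'_k$ is full as well, so both special fibers have
  $G$-cr image. Let $x$ be a tuple in $M$ such that $\rho_k(x)$ and
  $\rho'_k(x)$ are generic tuples for these images. Lift $x$ to a tuple
  $\tilde x$ in $\MM(R)$. The invariant functions on $\GG_R^n$ take the same
  values at $\rho(\tilde x)$ and $\rho'(\tilde x)$. Their reductions separate
  the closed orbits in $G^n$ \cite{Seshadri}. So $\rho_k(x)$ and $\rho'_k(x)$
  are conjugate.

  This remains true when $x$ is enlarged. By the descending chain condition on
  the transporters, $\rho_k$ and $\rho'_k$ are conjugate. Now apply
  Proposition \ref{prop:rigid} and Lemma \ref{lem:deform}(2).

  (2) By the same two results, $\CC$ is smooth. Its fibers are reductive, the
  special one because $\rho(M)$ is $G$-cr. So $\CC^o$ is a reductive group
  scheme, and $\CC/\CC^o$ is separated and \'etale \cite[Proposition
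  3.1.3]{Conrad}. By Lemma \ref{lem:prime-to-p}, $|\pi_0(\hat C)|$ is prime to
  $p$. It remains to find an $R$-point of $\CC$ in each component of $\hat C$.

  Let $\NN$ be a weakly reductive group with generic fiber $\hat C$ (Lemma
  \ref{lem:model}). By Lemma \ref{lem:building}, after enlarging $R$ some
  conjugate of the product map $\hat M\times\hat C\to\hat G$ extends to
  $\MM\times\NN\to\GG_R$. By (1), we may arrange that its restriction to $\MM$
  is $\rho$. We obtain a homomorphism $\NN\to\CC$ which is an isomorphism on
  generic fibers. The image of $\NN(R)$ meets every component of $\hat C$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main-proof}

Call a closed weakly reductive subgroup scheme $\MM\subset\GG_R$
\emph{admissible} if at least one of $M$ and $\hat M$ is a centralizer. The
inclusion of $M$ is then full. We enlarge $R$ whenever it is convenient.

\begin{lem}
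  \label{lem:both}
  If $\MM$ is admissible, then both of its fibers are centralizers, and
  $\MM'=C_{\GG_R}(\MM)$ is admissible, with fibers $C_G(M)$ and
  $C_{\hat G}(\hat M)$.
\end{lem}

\begin{proof}
  By Proposition \ref{prop:reduction}(2), $\MM'$ is weakly reductive, and
  hence admissible. For the same reason, $\MM''=C_{\GG_R}(\MM')$ is weakly
  reductive. It contains $\MM$. On one fiber it agrees with $\MM$, since a
  centralizer is its own double centralizer. So the two groups have the same
  dimension and the same number of components, and $\MM''=\MM$.
\end{proof}

\begin{lem}
  \label{lem:exists}
  Every reductive centralizer in $G$ or in $\hat G$ is conjugate to a fiber of
  an admissible subgroup scheme.
\end{lem}

\begin{proof}
  A reductive centralizer $M\subset G$ is $G$-cr by Proposition
  \ref{prop:rigid}. So it is the centralizer of the $G$-cr subgroup $C_G(M)$,
  and Theorem \ref{theorem:lift} applies.

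  Let $\hat M\subset\hat G$ be a reductive centralizer. By Lemmas
  \ref{lem:prime-to-p} and \ref{lem:model}, $C_{\hat G}(\hat M)$ is the generic
  fiber of a weakly reductive group $\NN$. By Lemma \ref{lem:building}, a
  conjugate of its inclusion extends to $\rho\colon\NN\to\GG_R$. The special
  fiber of $\rho$ is full. By Proposition \ref{prop:reduction}(2), the
  centralizer of $\rho$ is weakly reductive, and its generic fiber is conjugate
  to $\hat M$.
\end{proof}

\begin{lem}
  \label{lem:order}
  Let $\MM_1$ and $\MM_2$ be admissible. Then $M_1$ is conjugate into $M_2$ if
  and only if $\hat M_1$ is conjugate into $\hat M_2$.
\end{lem}

\begin{proof}
  Suppose that $M_1$ is conjugate into $M_2$. Conjugating by an element of
  $\GG(R)$, we may suppose that $M_1\subset M_2$. Proposition
  \ref{prop:weights} gives $H^2(M_1,\Lie M_2)=0$, so the inclusion lifts to
  $\MM_1\to\MM_2$. Since $H^1(M_1,\glie)=0$, the composite $\MM_1\to\GG_R$ is
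  conjugate to the given inclusion of $\MM_1$. So $\hat M_1$ is conjugate into
  $\hat M_2$.

  Conversely, suppose that $\hat M_1$ is conjugate into $\hat M_2$, and let
  $\MM_2'$ be the centralizer of $\MM_2$. There is a homomorphism
  $\hat M_1\times\hat M_2'\to\hat G$ whose restrictions to the two factors are
  conjugate to the given inclusions. By Lemma \ref{lem:building}, a conjugate of
  it extends to $\MM_1\times\MM_2'\to\GG_R$. By Proposition
  \ref{prop:reduction}(1), each restriction of this extension is conjugate under
  $\GG(R)$ to the given inclusion. So a conjugate of $M_1$ commutes with $M_2'$.
  It therefore lies in $C_G(M_2')=M_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
  Part (1) is Proposition \ref{prop:levi}. Two subgroups, each conjugate into
  the other, are conjugate. So Lemma \ref{lem:order} shows that $M\mapsto\hat M$
  is well defined and injective on conjugacy classes, and that it preserves and
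  reflects inclusions. By Lemmas \ref{lem:both} and \ref{lem:exists}, it is a
  bijection between the two sets of classes of reductive centralizers, and it
  commutes with taking centralizers. It preserves root data and component groups
  because $\MM$ is weakly reductive.
\end{proof}

\section{The remaining primes}
\label{sec:sharp}

Theorem \ref{theorem:lift} shows that the hypothesis of Theorem
\ref{theorem:main} cannot be weakened, even if one considers only centralizers
of $G$-cr subgroups.

\begin{prop}
  If $p$ is not pretty good, then some reductive centralizer in $\hat G$ has a
  component group which is not isomorphic to $\pi_0(C_G(H))$ for any $G$-cr
  subgroup $H$ of $G$.
\end{prop}

\begin{proof}
  By Theorem \ref{theorem:lift}, it suffices to find a reductive centralizer in
  $\hat G$ whose number of components is divisible by $p$.

  Suppose that $X/\Z\Phi'$ has $p$-torsion for some $\Phi'\subset\Phi$. Take the
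  subgroup generated by the maximal torus and the root subgroups for
  $\pm\Phi'$. Its centralizer is the diagonalizable group with character group
  $X/\Z\Phi'$, which has the required property.

  Otherwise $p$ divides the order of the fundamental group of $(G,G)$. The
  barycenter of an alcove determines a regular semisimple element of
  $(\hat G,\hat G)$. The component group of its centralizer is that fundamental
  group.
\end{proof}

\begin{thebibliography}{SGA3}

\bibitem[AH]{AH} P.~Achar and W.~Hardesty, \emph{Nilpotent centralizers and good
    filtrations}, Transform. Groups \textbf{29} (2024).

\bibitem[BMR]{BMR} M.~Bate, B.~Martin and G.~R\"ohrle, \emph{A geometric approach
    to complete reducibility}, Invent. Math. \textbf{161} (2005).

\bibitem[BMRT]{BMRT} M.~Bate, B.~Martin, G.~R\"ohrle and R.~Tange, \emph{Closed
    orbits and uniform $S$-instability in geometric invariant theory}, Trans.
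  Amer. Math. Soc. \textbf{365} (2013).

\bibitem[BCT]{BCT} J.~Booher, S.~Cotner and S.~Tang, \emph{Lifting $G$-valued
    Galois representations when $\ell\ne p$}, arXiv:2211.03768.

\bibitem[BT]{BT} A.~Borel and J.~Tits, \emph{\'El\'ements unipotents et
    sous-groupes paraboliques de groupes r\'eductifs. I}, Invent. Math.
  \textbf{12} (1971).

\bibitem[Con]{Conrad} B.~Conrad, \emph{Reductive group schemes}, Autour des
  sch\'emas en groupes I, Panor. Synth\`eses 42/43, Soc. Math. France, 2014.

\bibitem[Cot]{Cotner} S.~Cotner, \emph{Centralizers of sections of a reductive
    group scheme}, arXiv:2203.15133.

\bibitem[FS]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local
    Langlands correspondence}, arXiv:2102.13459.

\bibitem[Gae]{Gaetz} M.~Gaetz, \emph{Dual pairs in complex classical groups and
    Lie algebras}, arXiv:1910.07592; \emph{Dual pairs in $PGL(n,\C)$},
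  arXiv:2410.09625.

\bibitem[Gro]{Grosshans} F.~Grosshans, \emph{Contractions of the actions of
    reductive algebraic groups in arbitrary characteristic}, Invent. Math.
  \textbf{107} (1992).

\bibitem[Gru]{Gruber} J.~Gruber, \emph{On minimal tilting complexes in highest
    weight categories}, arXiv:2207.11999.

\bibitem[Har]{Hardesty} W.~Hardesty, \emph{On the centralizer of a balanced
    nilpotent section}, arXiv:1810.06157.

\bibitem[Her]{Herpel} S.~Herpel, \emph{On the smoothness of centralizers in
    reductive groups}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem[Jan]{Jantzen} J.~C. Jantzen, \emph{Representations of algebraic groups},
  second ed., Amer. Math. Soc., 2003.

\bibitem[vdK1]{vdK-Donkin} W.~van der Kallen, \emph{Steinberg modules and Donkin
    pairs}, Transform. Groups \textbf{6} (2001).

\bibitem[vdK2]{vdK} W.~van der Kallen, \emph{Finite good filtration dimension for
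    modules over an algebra with good filtration}, J. Pure Appl. Algebra
  \textbf{206} (2006).

\bibitem[Lar]{Larsen} M.~Larsen, \emph{Maximality of Galois actions for
    compatible systems}, Duke Math. J. \textbf{80} (1995).

\bibitem[L\"ub]{Luebeck} F.~L\"ubeck, \emph{Small degree representations of finite
    Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4}
  (2001).

\bibitem[MO]{MO} V.~Mazorchuk and S.~Ovsienko, \emph{Finitistic dimension of
    properly stratified algebras}, Adv. Math. \textbf{186} (2004).

\bibitem[Mc1]{McNinch-dim} G.~McNinch, \emph{Dimensional criteria for
    semisimplicity of representations}, Proc. London Math. Soc. \textbf{76}
  (1998).

\bibitem[Mc2]{McNinch-Levi} G.~McNinch, \emph{Levi decompositions of a linear
    algebraic group}, Transform. Groups \textbf{15} (2010).

\bibitem[MS]{MS} G.~McNinch and E.~Sommers, \emph{Component groups of unipotent
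    centralizers in good characteristic}, J. Algebra \textbf{260} (2003).

\bibitem[Pre]{Premet} A.~Premet, \emph{Nilpotent orbits in good characteristic and
    the Kempf--Rousseau theory}, J. Algebra \textbf{260} (2003).

\bibitem[PS]{PS} A.~Premet and I.~Suprunenko, \emph{The Weyl modules and the
    irreducible representations of the symplectic group with the fundamental
    highest weights}, Comm. Algebra \textbf{11} (1983).

\bibitem[SaK]{SamvdK} A.~Samokhin and W.~van der Kallen, \emph{Highest weight
    category structures on $\mathrm{rep}(B)$ and full exceptional collections on
    generalized flag varieties over $\Z$}, arXiv:2407.13653.

\bibitem[Ses]{Seshadri} C.~S. Seshadri, \emph{Geometric reductivity over arbitrary
    base}, Adv. Math. \textbf{26} (1977).

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes},
  Lecture Notes in Math. 151--153, Springer, 1970.

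\bibitem[SrK]{SrivdK} V.~Srinivas and W.~van der Kallen, \emph{Finite Schur
    filtration dimension for modules over an algebra with Schur filtration},
  Transform. Groups \textbf{14} (2009).

\bibitem[Ste]{Steinberg} R.~Steinberg, \emph{Torsion in reductive groups}, Adv.
  Math. \textbf{15} (1975).

\end{thebibliography}

\end{document}
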